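\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}_p}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\Kb}{\breve{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dR}{\mathrm{dR}}
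\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{$p$-adic nowhere density of Hecke orbits of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture formulated by Fu predicts that the Hecke orbit of a subvariety of positive codimension in a Shimura variety of Hodge type is nowhere dense in the $p$-adic topology. We prove this for every curve defined over $\Qbar$ in a compact Shimura variety of Hodge type, and on the locus of good reduction in the non-compact case. There is no condition on the prime, the level or the Newton polygon. The proof rests on a uniform bound for the clustering of the zeros of the $p$-adic periods of a one-parameter family of abelian varieties. We end by discussing the cases of the conjecture that remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Density of Hecke orbits}
The Hecke orbit of a subvariety $Z$ of a Shimura variety $\Sh$ is the union of the images of $Z$ under all Hecke correspondences. Over the complex numbers, even the orbit of a point is dense in the analytic topology. Over the completion $C$ of $\Qbar$ one expects the opposite.

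\begin{conjecture}[Fu \cite{Fu-Conjecture}]\label{conj:Fu}
If $\Sh$ is of Hodge type and $\dim Z<\dim \Sh$, then the Hecke orbit of $Z$ is nowhere dense in $\Sh(C)$.
\end{conjecture}

As explained in \cite{Fu-Conjecture, Fu-Drinfeld}, the case of a point with good reduction follows from the work of Maulik and Poonen \cite{MaulikPoonen} on jumping loci. Fu \cite{Fu-Drinfeld} has also proved nowhere density results for Shimura varieties uniformized by Drinfeld's half space. On the other hand, Fu \cite{Fu-Curve} has shown that a rigid analytic curve can have a dense orbit under a $p$-adic group, so the analogous local statement already fails in dimension one.

\subsection{The case of curves}
In this note we treat algebraic curves. We write $\Ac_g$ for the moduli scheme over $\ZZ_p$ of principally polarized abelian varieties of dimension $g$ with a full level structure, of some level that is at least $3$ and prime to $p$. Our main result is

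\begin{theorem}\label{thm:main}
Let $S\to \Ac_g$ and $Z\to\Ac_h$ be morphisms of varieties over $\Qbar$, corresponding to abelian schemes $A/S$ and $B/Z$. Suppose that $Z$ is a curve, and that $S$ is irreducible with image of dimension at least two. Let $\Sigma\subset S(C)$ be the set of points $s$ such that $A_s$ is an isogeny factor of a fiber $B_z$, $z\in Z(C)$, with good reduction. Then $\Sigma$ is nowhere dense in $S(C)$.
\end{theorem}

\begin{corollary}\label{cor:Hecke}
Let $\Sh/\Qbar$ be a Shimura variety of Hodge type, of any level and of dimension at least two, and let $Z\subset \Sh$ be a curve defined over $\Qbar$. The points with good reduction in the Hecke orbit of $Z$ form a nowhere dense subset of $\Sh(C)$. If $\Sh$ is compact, the whole Hecke orbit of $Z$ is nowhere dense.
\end{corollary}

In particular, Conjecture \ref{conj:Fu} holds for all subvarieties over $\Qbar$ of compact Shimura surfaces of Hodge type. We do not prove the conjecture in full; see Section \ref{sec:Generalizations}.

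\subsection{Zeros of periods}\label{ss:periods}
As in \cite{MaulikPoonen}, we use that an isogeny respects the rational structure which crystalline cohomology puts on de Rham cohomology. The difficulty is that a point of $Z$ isogenous to a given point of $S$ may lie arbitrarily close to the boundary of a residue disc, where the periods of $B$ can have infinitely many zeros. We show that these zeros cannot cluster freely.

To state this, let $Y/\Qbar$ be a smooth projective connected curve. Fix an embedding of $\Ac_h$ in a projective space over $\ZZ_p$, and let $\iota$ be a map from $Y$ to the closure of $\Ac_h$ such that $Y^\circ=\iota^{-1}(\Ac_h)$ is non-empty. For the corresponding abelian scheme $B/Y^\circ$, put
\[ \Mc=\textstyle\bigwedge^h H^1_\dR(B/Y^\circ),\qquad \Lc=\bigwedge^h \mathrm{Fil}^1\subset \Mc. \]
By a \emph{solution} of $\Mc$ we mean a linear form on $\Mc$ that is horizontal for the Gauss--Manin connection.

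Choose a finite extension $K/\QQ_p$ and a semistable model $\Yc/\Oc_K$ of $Y$ to which $\iota$ extends. Let $\Kb\subset C$ be the completed maximal unramified extension of $K$. A \emph{good tube} is the formal fiber $X$ of a point of $\Yc(\Fbar)$ that maps to $\Ac_h$. It has a coordinate $t$ over $\Kb$ that identifies it with an open disc or an open annulus centered at $0$. Only finitely many good tubes are annuli, and every point of $Y^\circ(C)$ with good reduction lies in a good tube.

On a good tube, $\Mc$ has a basis of solutions defined over $\Kb$ (Theorem \ref{thm:BO}), and $\Lc$ has a generator $e_X$ over $\Kb$, since it extends to a neighborhood of the corresponding point of $\Yc$. A \emph{period} on $X$ is an analytic function $f(e_X)$, where $f$ is a solution on $X_C$.

We use Berkovich spaces, with the usual path metric on curves (see \cite{BPR}). If $\eta\in X_C$ is a point of type 2, all but at most two of the branches at $\eta$ are open discs in $X_C$ with boundary $\eta$. We call these the discs \emph{attached} at $\eta$. Zeros are always counted with multiplicity.

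\begin{theorem}\label{thm:zeros}
There is a constant $M$ with the following property. For every good tube $X$, every non-zero period $w$ on $X$, and every point $\eta\in X_C$ of type 2, at most $M$ of the discs attached at $\eta$ contain more than $M$ zeros of $w$.
\end{theorem}

\subsection{Outline}
Section \ref{sec:Recollections} collects the results on $p$-adic differential equations that we use. In Section \ref{sec:Proofs} we prove Theorem \ref{thm:zeros}, and deduce Theorem \ref{thm:main} and Corollary \ref{cor:Hecke}. Section \ref{sec:Generalizations} describes what is left of Conjecture \ref{conj:Fu}.

\section{Recollections}\label{sec:Recollections}

For an abelian variety $A/C$ with good reduction $\overline{A}$, write $D(A)$ for the first crystalline cohomology of $\overline{A}$, tensored with $\Kb$.

\begin{theorem}[Berthelot--Ogus \cite{BerthelotOgus}, Ogus \cite{Ogus}]\label{thm:BO}
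There is an isomorphism $H^1_\dR(A)\cong D(A)\otimes_{\Kb}C$, functorial for homomorphisms of abelian varieties. As $A$ varies in the formal fiber of a point of $\Ac_g(\Fbar)$, these isomorphisms come from a horizontal trivialization of the relative de Rham cohomology, defined over $\Kb$.
\end{theorem}

Functoriality over $C$ reduces to the case of a discretely valued field, because $\Oc_C/p$ is the union of the rings $\Oc_L/p$ with $L/\QQ_p$ finite.

For a derivation $\partial$ we write $\partial^{[n]}=\partial^n/n!$. We write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$.

\begin{theorem}[Dwork--Robba \cite{DworkRobba}; see {\cite[\S IV.3]{DGS}}]\label{thm:DR}
Let $W$ be an $r$-dimensional space of analytic functions on the open unit disc over $C$, and let $\partial=d/dt$. For $n\geq 1$, let $G_{n,i}$ be the meromorphic functions such that
\[ \partial^{[n]}w=\sum_{i=0}^{r-1}G_{n,i}\,\partial^i w\qquad\text{for all } w\in W. \]
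Then $\limsup_{\rho\to 1}|G_{n,i}|_\rho\leq n^{r-1}$.
\end{theorem}

Now let $K/\QQ_p$ be finite with residue field $\FF_q$. Let $\Uc$ be a smooth affine curve over $\Oc_K$ with geometrically connected special fiber and an \'etale coordinate $\tau$, and let $\partial=d/d\tau$. Let $\zeta\in\Uc_K^\an$ be the point that reduces to the generic point of the special fiber. The local ring $\Oc$ at $\zeta$ is a field, and its completion $\Hc$ is discretely valued. In a neighborhood of $\zeta$ there is a unique $K$-linear lift $\varphi$ of the $q$-Frobenius with $\varphi^*\tau=\tau^q$.

If $E$ is a differential module over $\Hc$ with basis $(x_i)$, let $\Lambda$ be the $\Oc_{\Hc}$-span of all the $\partial^{[n]}x_i$, $n\geq 0$, and put
\begin{equation}\label{eqn:E0}
E^0=\bigcap_{j\geq 0}p^j\Lambda.
\end{equation}
This is the largest $\Hc$-subspace contained in $\Lambda$, and $\Lambda/E^0$ is a lattice in $E/E^0$. Thus a linear form $\lambda$ kills $E^0$ exactly when the generic Taylor series $\sum_n\lambda(\partial^{[n]}x_i)T^n$ are bounded. In other words, $E/E^0$ is the \emph{bounded quotient} of $E$, which was introduced by Robba and studied for $F$-isocrystals by Chiarellotto and Tsuzuki \cite{CT}.

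\begin{theorem}[Berthelot, P\'al, Tsuzuki]\label{thm:PBQ}
Let $B/\Uc$ be an abelian scheme of relative dimension $h$, and let $\Mc_\zeta=\bigwedge^hH^1_\dR(B/\Uc)\otimes\Oc$. There is a horizontal isomorphism $F:\varphi^*\Mc_\zeta\to\Mc_\zeta$ and a decomposition $\Mc_\zeta=\bigoplus_\alpha\Ec_\alpha$, stable under $F$ and $\partial$, such that $F$ acts on the bounded quotient of each $\Ec_\alpha\otimes\Hc$ with a single slope.
\end{theorem}

This combines three results. First, $H^1_\dR(B/\Uc)$ underlies an overconvergent $F$-isocrystal on the special fiber (\cite[Th\'eor\`eme 5]{Berthelot}, \cite[\S 4]{Tsuzuki-BaseChange}), which by \cite{Kedlaya} is the overconvergent Dieudonn\'e module of the reduction of $B$. Second, this $F$-isocrystal is semisimple \cite{Pal}. Semisimplicity is preserved by iterating Frobenius, extending scalars and taking exterior powers. Third, an overconvergent $F$-isocrystal on a curve has a filtration by overconvergent subobjects in which the bounded quotient of each graded piece has a single slope \cite[\S 3]{Tsuzuki}. So we may take the $\Ec_\alpha$ to be the irreducible summands.

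\section{Proofs}\label{sec:Proofs}

The idea behind Theorem \ref{thm:zeros} is that, near the boundary of a tube, a period is approximately a sum $\sum a_j\cdot(\varphi^m)^*c_j$, where $m$ is large but the $a_j$ and $c_j$ have boundedly many zeros. Many zeros can then accumulate in one disc only if the $c_j$ vanish there. This restricts the Galois groups of the zeros of periods, and Theorem \ref{thm:main} follows by choosing a point of $S$ whose period coordinates generate forbidden extensions.

\subsection{Counting zeros}
We keep the notation of \S\ref{ss:periods}, and begin with points away from the boundary.

\begin{lemma}\label{lem:far}
Let $\Nc$ be a finite direct sum of copies of $\Mc$, let $e$ be a rational section of $\Nc$, and let $\delta>0$. There is a constant $M$ with the following property. If $X$ is a good tube, $f$ is a solution of $\Nc$ on $X_C$ with $f(e)\neq0$, and $\eta\in X_C$ is a point of type 2 at distance at least $\delta$ from the boundary of $X$, then the discs attached at $\eta$ contain at most $M$ zeros of $f(e)$ in all.
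\end{lemma}

\begin{proof}
Let $\Nc'\subset\Nc$ be the subconnection generated by $e$, of rank $r$. The functions $f(e)$ on $X_C$ form an $r$-dimensional space $W_X$. Its Wronskian is obtained by trivializing the non-zero rational section
\[ e\wedge\nabla e\wedge\dots\wedge\nabla^{r-1}e\quad\text{of}\quad \det\Nc'\otimes(\Omega^1)^{\otimes r(r-1)/2}. \]
Only finitely many tubes contain a pole of $e$, and for these we multiply $W_X$ by a polynomial in $t$ to clear the poles. Then every $W_X$ consists of analytic functions, and its Wronskian has at most $\nu$ zeros, with $\nu$ independent of $X$.

Let $\Delta\subset X_C$ be an open disc, identified with the open unit disc, and let $\rho=p^{-\delta/2}$. We bound the number $n$ of zeros of a non-zero $w\in W_X$ in a closed subdisc of radius $\rho$. We may assume that this subdisc is centered at $0$ and that $n\geq1$. Let $P$ be the monic polynomial whose roots are the zeros of the Wronskian in $\Delta$. By Cramer's rule the functions $PG_{n,i}$ are analytic on $\Delta$, and by Theorem \ref{thm:DR} they are bounded by $n^{r-1}$. Hence $|G_{n,i}|_\rho\leq n^{r-1}\rho^{-\nu}$. The $n$-th term of $w$ is dominant at radius $\rho$, so
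\[ \rho^{-n}|w|_\rho=|\partial^{[n]}w(0)|\leq|\partial^{[n]}w|_\rho\leq n^{r-1}\rho^{-\nu-r}|w|_\rho. \]
This bounds $n$ in terms of $r$, $\nu$ and $\delta$. The lemma follows if $X$ is a disc, and also if $X$ is an annulus and $\eta$ is at distance at least $\delta/2$ from its skeleton.

In the remaining case, the discs attached at $\eta$ lie in a closed subannulus depending only on $X$ and $\delta$. The number of zeros of $w$ there is its largest dominant exponent at the outer radius minus its smallest dominant exponent at the inner radius. Each of these exponents takes at most $r$ values on $W_X\setminus\{0\}$. Since only finitely many tubes are annuli, we are done.
\end{proof}

For a point $\eta$ of type 2, let $\kappa(\eta)$ be the residue field of the completed local ring at $\eta$. If $\eta$ lies in a tube, then $\kappa(\eta)\cong\Fbar(y)$. A non-zero meromorphic function $w$, scaled so that $|w|_\eta=1$, has a \emph{reduction} $\widetilde{w}\in\kappa(\eta)^\times$. The order of $\widetilde{w}$ at the point corresponding to an attached disc is the number of zeros minus the number of poles of $w$ in that disc.

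\begin{lemma}\label{lem:near}
Let $\zeta$ be a boundary point of a good tube, and let $e$ be a non-zero rational section of $\Lc$ over $\Qbar$. There are constants $\delta_1>0$ and $M$ with the following property. If $\eta$ is a point of type 2 in a good tube, at distance less than $\delta_1$ from $\zeta$, and $f$ is a solution of $\Mc$ on this tube with $f(e)\neq 0$, then at most $M$ zeros of the reduction of $f(e)$ at $\eta$ have order greater than $M$.
\end{lemma}

\begin{proof}
We may enlarge $K$. We may also replace $Y$ by a finite cover, and $\zeta$ by a point above it, chosen to be a vertex of a semistable model of the cover. Indeed, points close to $\zeta$ lift to points close to the new vertex, and the order of a zero can only increase under pullback.

\emph{Step 1: A frame almost fixed by Frobenius.} After enlarging $K$, we can apply Theorem \ref{thm:PBQ} to an affine open $\Uc\subset\Yc$ containing the reduction of $\zeta$, and we use the notation introduced there. Enlarging $K$ again, we multiply $F$ by a scalar on each $\Ec_\alpha$ so that every bounded quotient has slope zero. Each bounded quotient then contains a lattice that is generated by its image under $F$. The sum of these lattices defines a seminorm $\|\cdot\|$ on $E=\Mc_\zeta\otimes\Hc$. Its kernel is $E^0$, and $\|Fx\|=\|x\|$, where $Fx$ stands for $F(\varphi^*x)$.

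Fix a basis $(x_i)$ of $\Mc_\zeta$, and let $\Lambda$ be as in (\ref{eqn:E0}). Since $\Lambda/E^0$ is a lattice, there is a $c\geq1$ such that, for all $\gamma>0$,
\begin{equation}\label{eqn:gauge}
\|x\|<\gamma\quad\Longrightarrow\quad x\in a\Lambda\ \text{ for some } a\in\Hc^\times\text{ with }|a|<c\gamma.
\end{equation}
The algebraic connection $\Mc$ is semisimple \cite[4.2.6]{Deligne}, so there is a horizontal projector $\mathrm{pr}$ onto the subconnection generated by $e$. Replacing $f$ by $f\circ\mathrm{pr}$ does not change $f(e)$, so we assume that $f=f\circ \mathrm{pr}$. Write
\begin{equation}\label{eqn:cyclic}
\mathrm{pr}(x_i)=\sum_n \beta_{n,i}\,\partial^{[n]}e
\end{equation}
with finitely many $\beta_{n,i}\in\Oc$. Choose $c'\geq 1$ strictly larger than all the $|\beta_{n,i}|$, and fix $0<\epsilon<1/(2cc')$.

A Frobenius module of slope zero has a basis of fixed vectors over the completed maximal unramified extension of $\Hc$ (cf. \cite[\S4.1]{Katz}). So after a finite unramified extension of $\Hc$ there are elements $b_1,\dots,b_s\in\Mc_\zeta$, with $b_j$ in a single summand $\Ec_{\alpha(j)}$, that give an orthonormal basis of $E/E^0$ and satisfy
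\[ \|Fb_j-b_j\|<\epsilon. \]
This extension comes from a finite cover of $Y$, and we pass to that cover. If the field of constants of the residue field grows, we replace $K$ by the corresponding unramified extension, and $q$, $\varphi$, $F$ by the corresponding powers. These changes preserve the last inequality, the constants $c$ and $c'$, and the fact that $\tau$ is an \'etale coordinate.

\emph{Step 2: Estimates near $\zeta$.} Let $d$ be the degree of $\tau:Y\to\PP^1$, and let $\zeta_0=\tau(\zeta)$ be the Gauss point. Choose a compact neighborhood $\Omega$ of $\zeta$ in $Y_C^\an$ that contains no other preimage of $\zeta_0$ and no other vertex of the model. For $\eta\in\Omega$, let $\delta(\eta)$ be the distance from $\tau(\eta)$ to $\zeta_0$. It is at most $d$ times the distance from $\eta$ to $\zeta$. The sets $\{\eta\in\Omega:\delta(\eta)\leq\delta\}$ are compact with intersection $\{\zeta\}$. Hence $|a|_\eta\to|a|_\zeta$ as $\delta(\eta)\to0$, for each $a\in\Oc$.

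From now on, $\eta$ denotes a point of type 2 in $\Omega$ that lies in a good tube, so that $\delta(\eta)>0$. For a solution $f'$ of $\Mc$ at $\eta$, put $|f'|=\max_j|f'(b_j)|_\eta$. We claim the following.
\begin{enumerate}
\item[(a)] If $\delta(\eta)$ is small, then $\varphi(\eta)$ is again such a point, $\delta(\varphi(\eta))=q\delta(\eta)$, and $\varphi^*\kappa(\tau\varphi(\eta))=\kappa(\tau(\eta))^q$.
\item[(b)] For fixed $n$ we have $|\partial^{[n]}u|_\eta\leq(1+o(1))|u|_\eta$ as $\delta(\eta)\to 0$, uniformly in the germ of analytic function $u$ at $\eta$.
\item[(c)] Fix $x\in\Mc_\zeta$ and $\gamma>\|x\|$. If $\delta(\eta)$ is small, then $|f'(x)|_\eta\leq\gamma|f'|$ for every solution $f'$ at $\eta$.
\end{enumerate}

The last two assertions of (a) concern the map $\tau\mapsto\tau^q$ of $\PP^1$. They follow from the congruence $\tau^q-a^q\equiv(\tau-a)^q \bmod p$ for $|a|\leq1$, and from its analog for $\tau^{-1}$. By continuity $\varphi(\eta)\in\Omega$. Let $u_i\in K(Y)$ be projective coordinates of $\iota$ with $\max|u_i|_\zeta=1$. Since $|\varphi^*u_i-u_i^q|_\zeta<1$, we have $|\varphi^*u_i-u_i^q|_\eta<\max_j|u_j|_\eta^q$ for $\delta(\eta)$ small. The reduction of $\iota(\varphi(\eta))$ is therefore the Frobenius image of the reduction of $\iota(\eta)$. So it lies in $\Ac_h$, and $\varphi(\eta)$ lies in a good tube.

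On $\PP^1$, (b) holds with the factor $p^{n\delta(\eta)}$. The map $\tau$ is finite \'etale near $\zeta$, and $\Hc$ is unramified over the completion of $K(\tau)$. Choose an integral basis $\theta_i\in\Oc$ of this extension. Its dual basis $\theta_i^*$ and all the $\partial^{[n]}\theta_i$ are integral at $\zeta$. Now (b) follows by applying the Leibniz rule to
\[ u=\sum_i\theta_i\,\mathrm{Tr}_{\eta/\tau(\eta)}(\theta_i^*u). \]

For (c), put $|f'|_*=\max_i|f'(x_i)|_\eta$. By (\ref{eqn:gauge}), $x$ is a finite sum $\sum a_{n,i}\partial^{[n]}x_i$ with $|a_{n,i}|<c\gamma$. We may take all $a_{n,i}\in\Oc$, by approximating those with $n>0$ and absorbing the error in those with $n=0$. As $f'$ is horizontal, (b) gives
\begin{equation}\label{eqn:weak}
|f'(x)|_\eta\leq c\gamma|f'|_*\qquad\text{for }\delta(\eta)\text{ small}.
\end{equation}
Any $x\in\Mc_\zeta$ can be written as $\sum a_jb_j+x'$, where $a_j\in\Oc$, $|a_j|\leq\|x\|$, and $\|x'\|$ is as small as we like. Doing this for the $x_i$ and applying (\ref{eqn:weak}) to the remainders, we find a constant $c''$ with $|f'|_*\leq\max(c''|f'|,|f'|_*/2)$. Thus $|f'|_*\leq c''|f'|$. Doing the same for the given $x$ now proves (c).

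Finally, apply (\ref{eqn:weak}) to the $b_j$ with $\gamma=2$, and then use (\ref{eqn:cyclic}) and (b). For our solution $f=f\circ\mathrm{pr}$ and $\delta(\eta)$ small, we obtain $|f|\leq 2c|f|_*\leq 2cc'|f(e)|_\eta$. Hence
\begin{equation}\label{eqn:lower}
\epsilon|f|<|f(e)|_\eta.
\end{equation}

\emph{Step 3: Descent.} Choose $a_j\in K(Y)$ and rational sections $b_j'$ of $\Mc$ such that
\[ \Big\|e-\sum a_jb_j\Big\|<\epsilon,\qquad \|b_j-b_j'\|<\epsilon. \]
Choose $\delta_0>0$ so that the following hold whenever $\delta(\eta)\leq q\delta_0$: statement (a), inequality (\ref{eqn:lower}), and statement (c) with $\gamma=\epsilon$ for the elements $Fb_j-b_j$, $b_j-b_j'$ and $e-\sum a_jb_j$.

Suppose that $\delta(\eta)<\delta_0$, and put $\eta_i=\varphi^i(\eta)$. Let $m$ be the integer such that
\[ \delta_0\leq\delta(\eta_m)=q^m\delta(\eta)<q\delta_0. \]
Each of $\eta_0,\dots,\eta_m$ lies in a good tube, so $\Mc$ has a basis of solutions there. Pulling back such a basis at $\eta_{i+1}$ gives a basis of solutions of $\varphi^*\Mc$ at $\eta_i$. Starting from $f_0=f$, we can therefore define solutions $f_i$ at $\eta_i$ by
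\[ \varphi^*f_{i+1}=f_i\circ F. \]
By (c), $|\varphi^*(f_{i+1}(b_j))-f_i(b_j)|_{\eta_i}\leq\epsilon|f_i|$. As $\epsilon<1$, all the $|f_i|$ equal $|f|$, and the ultrametric inequality gives
\[ |(\varphi^m)^*(f_m(b_j))-f(b_j)|_\eta\leq\epsilon|f|. \]

Let $f_m^\alpha$ be the composite of $f_m$ with the projector onto $\Ec_\alpha$. It is a solution of $\Mc$ at $\eta_m$, so it extends to the tube containing $\eta_m$, and $|f_m^\alpha|\leq|f|$. Put $c_j=f_m^{\alpha(j)}(b_j')$. By (c), $|c_j-f_m(b_j)|_{\eta_m}\leq\epsilon|f|$. Using (c) once more, together with (\ref{eqn:lower}), we arrive at
\begin{equation}\label{eqn:approx}
\Big|f(e)-\sum_j a_j\,(\varphi^m)^*c_j\Big|_\eta<|f(e)|_\eta.
\end{equation}

Every $C$-linear combination of the $c_j$ is the value of a solution of $\Mc^{\oplus s}$ on the fixed rational section $(b_1',\dots,b_s')$. The distance from $\eta_m$ to $\zeta$ is at least $\delta_0/d$, and its distance to the other vertices is bounded below because $\eta_m\in\Omega$. By Lemma \ref{lem:far}, there is an $M_1$, independent of $\eta$ and $f$, such that the reduction at $\eta_m$ of any non-zero combination of the $c_j$ has at most $M_1$ distinct zeros.

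\emph{Step 4: The reduction.} The $C$-span of the $a_j$ has a basis $(u_i)$ with $|u_i|_\eta=1$ whose reductions in $\kappa(\eta)=\Fbar(y)$ are linearly independent over $\Fbar$ (see \cite[Lemma 4.3]{AminiBaker}). Elements of this span have bounded degree as functions on $Y$, and reduction does not increase the degree. So $\widetilde{u}_i=P_i/P_0$, where $P_0$ and the $P_i$ are polynomials of degree at most $M_2$, with $M_2\geq 1$ independent of $\eta$.

If $q^m\leq dM_2$, then $\delta(\eta)\geq\delta_0/(dM_2)$, and the lemma follows from Lemma \ref{lem:far}. Suppose that $q^m>dM_2$. By (a), we have inclusions
\[ \kappa(\tau(\eta))^{q^m}\subset(\varphi^m)^*\kappa(\eta_m)\subset\kappa(\eta). \]
The first has degree at most $d$. The composite has separable degree at most $d$ and inseparable degree at least $q^m$. The second inclusion therefore has separable degree at most $d$ and inseparable degree $Q\geq q^m/d>M_2$. In particular, $(\varphi^m)^*\kappa(\eta_m)\subset\kappa(\eta)^Q$.

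Rewrite the sum in (\ref{eqn:approx}) as $\sum u_i\,(\varphi^m)^*c_i'$, where the $c_i'$ are linear combinations of the $c_j$. Scale $f$ so that $\max|c_i'|_{\eta_m}=1$. The image of $(\varphi^m)^*c_i'$ in $\kappa(\eta)$ has the form $g_i^Q$. The $g_i$ are not all zero, and each non-zero $g_i$ has at most $dM_1$ distinct zeros.

Let $y_0\in\Fbar$, and let $\mu$ be the least order of a $g_i$ at $y_0$. There are constants $\beta_i\in\Fbar$, not all zero, such that
\[ \sum P_ig_i^Q=(y-y_0)^{Q\mu}\Big(\sum\beta_iP_i+O\big((y-y_0)^Q\big)\Big). \]
The polynomial $\sum\beta_iP_i$ is non-zero of degree at most $M_2<Q$. So $\sum P_ig_i^Q$ is non-zero, of order at most $Q\mu+M_2$ at $y_0$. By (\ref{eqn:approx}), the reduction of $f(e)$ is $P_0^{-1}\sum P_ig_i^Q$. If its order at $y_0$ exceeds $M_2$, then $\mu\geq1$, so every $g_i$ vanishes at $y_0$. Allowing for the point at infinity, there are at most $dM_1+1$ zeros of order greater than $M_2$. The lemma follows, with $\delta_1$ small enough that the points in question lie in $\Omega$ and satisfy $\delta(\eta)<\delta_0$.
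\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Fix a non-zero rational section $e$ of $\Lc$. The number of zeros and poles of $e/e_X$ on $X$ is bounded independently of $X$. So for all but boundedly many discs attached at $\eta$, the number of zeros of $f(e_X)$ in the disc is the corresponding order of the reduction of $f(e)$. The good tubes have finitely many boundary points in all. We apply Lemma \ref{lem:near} if $\eta$ is close to one of them, and Lemma \ref{lem:far} otherwise.
\end{proof}

\subsection{Fields generated by zeros}
Fix $M\geq p$ as in Theorem \ref{thm:zeros}. The same $M$ works after any finite extension of $K$. For distinct primes $\ell,\ell'>M$, put
\[ \Gamma(\ell,\ell')=\big(\FF_p(\mu_\ell)\rtimes\mu_\ell\big)\times\mu_{\ell'}, \]
where $\mu_\ell\subset\Fbar^\times$ acts on the additive group of the field $\FF_p(\mu_\ell)$ by multiplication.

\begin{lemma}\label{lem:group}
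Let $\Gamma=\Gamma(\ell,\ell')$. Every proper subgroup of $\Gamma$ has index greater than $M$, and every non-trivial normal subgroup has order greater than $M$. Moreover, $\Gamma$ is the Galois group of an extension of $\Kb$.
\end{lemma}

\begin{proof}
The field $\FF=\FF_p(\mu_\ell)$ is a simple $\mu_\ell$-module with more than $\ell$ elements. A proper subgroup of index prime to $\ell\ell'$ meets $\FF$ in a proper submodule, so its index is $|\FF|$. A non-trivial normal subgroup of order prime to $\ell\ell'$ is a submodule of $\FF$, so it equals $\FF$. This proves the first two claims.

Let $\pi$ be a uniformizer of $\Kb$, and let $y$ be a root of $P(T)=T^{|\FF|}-T-\pi^{-1/\ell}$. The valuation of $y$ shows that $[\Kb(y):\Kb]=\ell|\FF|$. As $|p\pi^{-1/\ell}|<1$, the polynomial $P(y+T)$ has integral coefficients and reduces to $T^{|\FF|}-T$. By Hensel's lemma, $P$ splits in $\Kb(y)$. Multiplying $\pi^{-1/\ell}$ by an $\ell$-th root of unity multiplies the roots of $P$ by the same root of unity, so $\Kb(y)/\Kb$ is Galois. The rule $\sigma(y)\equiv ay+b$ modulo the maximal ideal identifies its Galois group with $\FF\rtimes\mu_\ell$. Adjoining $\pi^{1/\ell'}$ gives $\Gamma$.
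\end{proof}

\begin{lemma}\label{lem:field}
Let $L/\Kb$ be finite, let $w$ be a non-zero period on a good tube $X$ that is defined over $L$, and let $z$ be a zero of $w$. Then $L(z)$ contains no Galois extension of $L$ with group $\Gamma=\Gamma(\ell,\ell')$.
\end{lemma}

\begin{proof}
We identify $z$ with its coordinate $t(z)$, which is algebraic over $L$, and we may assume that $z\neq0$. Suppose that $G=\Gal(\overline{L}/L)$ has a surjection onto $\Gamma$ that kills the stabilizer $G_z$ of $z$.

For $0<r\leq|z|$, let $G_r$ and $G_r^-$ be the stabilizers of the closed and the open disc of radius $r$ about $z$. As $r$ decreases, these groups pass from $G_{|z|}=G$ to $G_z$ in finitely many steps $G_r\supset G_r^-$. By Lemma \ref{lem:group}, a step of index at most $M$ preserves surjectivity onto $\Gamma$. So some step has index greater than $M$, and at the first such step $G_r$ still surjects onto $\Gamma$.

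For this $r$, the open disc about $z$ has more than $M$ conjugates under $G_r$. They are attached at the same point, and each contains the same number of zeros of $w$. By Theorem \ref{thm:zeros}, that number is at most $M$. Hence $[G_r^-:G_z]\leq M$.

The open discs of radius $r$ in the closed disc form an affine line over $\Fbar$. The group $G_r$ acts on this line by affine maps, since $G$ acts trivially on the residue field. The kernel of this action lies in $G_r^-$. Its image in $\Gamma$ is thus a normal subgroup of order at most $M$, and so is trivial by Lemma \ref{lem:group}. Therefore $\Gamma$ is a quotient of a group of affine maps of $\Fbar$. But the order of such a map is either $p$ or prime to $p$, while $\Gamma$ has an element of order $p\ell'$.
\end{proof}

Now take four distinct primes $\ell_1,\ell_1',\ell_2,\ell_2'>M$. For $i=1,2$, let $K_i/\Kb$ be a Galois extension with group $\Gamma(\ell_i,\ell_i')$. The two groups are solvable and their abelianizations have coprime orders, so they have no non-trivial common quotient. Thus $K_1$ and $K_2$ are linearly disjoint.

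\begin{lemma}\label{lem:omit}
Let $x_i$ generate $K_i$ over $\Kb$, and let $\epsilon>0$ be smaller than the distance between any two distinct conjugates of $x_1$, or of $x_2$. Let $w_0,w_1,w_2$ be periods on a good tube $X$, defined over $\Kb$. Then there is no $z\in X(C)$ with $w_0(z)\neq0$ and
\[ |w_i(z)/w_0(z)-x_i|<\epsilon\qquad\text{for }i=1,2. \]
\end{lemma}

\begin{proof}
Suppose that $z$ is such a point, and identify it with its coordinate. The periods
\[ w_0,\qquad w_1-x_1w_0,\qquad w_2-x_2w_0 \]
are non-zero, because $x_i\notin\Kb$. If one of them has a zero at distance less than $|z|$ from $z$, let $z'$ be a nearest such zero and put $r=|z-z'|$. Otherwise put $r=|z|$. Let $\eta\in X_C$ be the point given by the closed disc of radius $r\geq 0$ about $z$. None of the three periods vanishes in the open disc of radius $r$, so each has the same absolute value at $\eta$ as at $z$. Therefore
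\[ |w_i-x_iw_0|_\eta<\epsilon|w_0|_\eta\qquad\text{for }i=1,2. \]
If an element $\sigma$ of the absolute Galois group of $\Kb$ fixes $\eta$, then the same inequality holds with $\sigma(x_i)$ in place of $x_i$. So $|\sigma(x_i)-x_i|<\epsilon$, and $\sigma$ fixes both $x_1$ and $x_2$.

If $r=|z|$, then every $\sigma$ fixes $\eta$, which is absurd. Otherwise every $\sigma$ that fixes $z'$ also fixes $\eta$, so $\Kb(z')$ contains $K_1K_2$. But $z'$ is a zero of a non-zero period defined over $L=K_1$ or over $L=K_2$. The extension $K_1K_2/L$ then contradicts Lemma \ref{lem:field}.
\end{proof}

\subsection{Nowhere density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite union of nowhere dense sets is nowhere dense. So we may normalize and compactify a component of $Z$, and assume that $Z=Y^\circ$ as in \S\ref{ss:periods}. Given a non-empty open set $U\subset S(C)$, we must find a non-empty open subset of $U$ disjoint from $\Sigma$.

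The points of $\Sigma$ have good reduction, and good reduction is an open condition, so we may assume that all points of $U$ have good reduction. Choose a smooth point $s_0\in U\cap S(\Qbar)$ at which the differential of $S\to\Ac_g$ has rank at least two. Enlarge $K$ so that $S\to\Ac_g$ and $s_0$ are defined over $K$. Shrink $U$ about $s_0$ so that it maps to a single formal fiber of $\Ac_g$, and put $D=D(A_{s_0})$.

By Theorem \ref{thm:BO}, the determinant of the Hodge filtration of $A_s$ is a line $C\omega_s\subset\bigwedge^gD\otimes C$ that varies analytically with $s\in U$. By the Kodaira--Spencer isomorphism, the map $s\mapsto C\omega_s$ has rank at least two at $s_0$. Hence there are $\Kb$-linear forms $\lambda_0,\lambda_1,\lambda_2$ on $\bigwedge^gD$ such that $\lambda_0(\omega_{s_0})\neq0$ and the functions
\[ u_i(s)=\lambda_i(\omega_s)/\lambda_0(\omega_s),\qquad i=1,2, \]
have independent differentials at $s_0$. As $u_i(s_0)\in\Kb$, we may arrange that $u_i(s_0)=0$. Shrink $U$ so that $\lambda_0(\omega_s)\neq 0$ on $U$. The image of $(u_1,u_2):U\to C^2$ contains a neighborhood of $0$, so it contains a point $(x_1,x_2)$ with $x_i$ a generator of $K_i/\Kb$. With $\epsilon$ as in Lemma \ref{lem:omit}, put
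\[ U'=\{s\in U: |u_i(s)-x_i|<\epsilon\text{ for }i=1,2\}. \]
This set is open and non-empty.

Suppose that $s\in U'\cap\Sigma$. Then $A_s\times A'$ is isogenous to $B_z$, for some abelian variety $A'$ and some point $z$ of a good tube $X$. By Theorem \ref{thm:BO}, the isogeny gives a $\Kb$-linear isomorphism $D(B_z)\cong D\oplus D(A')$ that respects the Hodge filtrations over $C$. It carries the line $\Lc_z$ to the line spanned by $\omega_s\otimes\omega'$, where $\omega'$ spans the determinant of the Hodge filtration of $A'$.

Choose a $\Kb$-linear form $\lambda'$ on $\bigwedge^{h-g}D(A')$ with $\lambda'(\omega')\neq0$. Extend $\lambda_i\otimes\lambda'$ to $\bigwedge^hD(B_z)$ by zero on the other K\"unneth summands. These three forms are solutions of $\Mc$ on $X$, defined over $\Kb$. The corresponding periods satisfy $w_0(z)\neq0$ and $w_i(z)/w_0(z)=u_i(s)$, contrary to Lemma \ref{lem:omit}.
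\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hecke}]
The finite maps given by change of level carry nowhere dense sets to nowhere dense sets. So we may shrink the level and replace $Z$ by its preimage. Using Zarhin's trick to obtain a principal polarization, we may then assume that there is a finite map $\Sh\to\Ac_g$. Points related by a Hecke correspondence give isogenous abelian varieties, and good reduction is invariant under isogeny. The first assertion is therefore Theorem \ref{thm:main}, applied to each connected component $S$ of $\Sh$.

If $\Sh$ is compact, its points over number fields have potentially good reduction, by Morita's conjecture, which is proved in \cite{MadapusiPera}. These points are dense in $\Sh(C)$, and bad reduction is an open condition. So every point of $\Sh(C)$ has good reduction.
\end{proof}

\section{Generalizations}\label{sec:Generalizations}

Corollary \ref{cor:Hecke} falls short of Conjecture \ref{conj:Fu} in three ways.

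First, $Z$ is a curve. If $Z$ has dimension $n$, the natural replacement for Lemma \ref{lem:field} concerns the isolated common zeros of $n$ periods. This leads one to restrict a period to the analytic curve cut out by $n-1$ others. That curve is in general not algebraic, and the constants in Theorem \ref{thm:zeros} are not available for it.

Second, in the non-compact case we say nothing about points with bad reduction. Near a cusp of $Z$ the periods involve $\log t$, and the isocrystals that arise need not be semisimple. Both Step 3 of Lemma \ref{lem:near} and the proof of Lemma \ref{lem:field} would have to change.

Third, $Z$ is defined over $\Qbar$. This is what gives the Galois action on the zeros of periods, and our argument does not cover curves that are defined only over $C$.

\end{document}
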